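\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\finbox}{\hspace*{\fill}$\rule{0.2cm}{0.2cm}$}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\veczero}{\bm{0}}
\newcommand{\dom}{{\rm dom\,}}
\newcommand{\argmin}{\arg\min}
\newcommand{\vol}{{\rm vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Polynomial Proximity from Edge Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an integrally convex function $f$ in $n$ variables, we prove that every
minimizer of $f$ over the scaled lattice $\alpha\ZZ^n$ lies within
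$\ell_\infty$-distance $\alpha\cdot{\rm O}(n^4\log^3 n)$ of a minimizer of $f$.
The bound previously known was superexponential in $n$.
Optimality in a neighborhood of polynomial radius in the scaled lattice is
enough for this conclusion.
It follows that the scaled function, which need not be integrally convex,
satisfies a local optimality criterion of polynomial radius, and that
discrete midpoint convexity has a polynomial proximity theorem whichever
translation-invariant rule is used to round the midpoint.
These results come from a theorem on polyhedral convex functions:
if all edges are parallel to integer vectors with entries at most $\Delta$ in
absolute value, then every integer minimizer is within
${\rm O}(n^4\Delta\log^3(n\Delta))$ of a real minimizer.
In particular, linear programs admit a proximity theorem of the
Cook--Gerards--Schrijver--Tardos type that depends only on the edges of the
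feasible polytope, with no assumption on subdeterminants or circuits.
\end{abstract}

\section{Introduction}
\label{SCintro}

For a convex function on $\RR^n$, a minimizer over a lattice can be
arbitrarily far from the true minimizers, since a narrow valley may run for a
long way between lattice points. A \emph{proximity theorem} bounds this
distance under a structural assumption. The classical example is due to Cook,
Gerards, Schrijver, and Tardos \cite{CGST86}. For the problem
$\max\{\ip{c}{x}\mid Ax\le b\}$ with an integer matrix $A$, it states that every
optimal integer solution is within $\ell_\infty$-distance $n\delta$ of an
optimal real solution, where $\delta$ is the largest absolute value of a
subdeterminant of $A$. Hochbaum and Shanthikumar \cite{HS90} extended this to
separable convex objectives and to optimal solutions of scaled problems, and
based a scaling algorithm on the extension.

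For a function $f:\ZZ^n\to\RR\cup\{+\infty\}$ and a positive integer $\alpha$,
the scaled function is $f^\alpha(y)=f(\alpha y)$. Discrete convex analysis
\cite{Mur03} asks two questions about each class of discrete convex functions.
The scaling question is whether $f^\alpha$ stays in the class. The proximity
question is how well a minimizer of $f^\alpha$ locates a minimizer of $f$.
For ${\rm L}^\natural$-convex functions the class is stable and the distance is at
most $n(\alpha-1)$. Moriguchi, Murota, Tamura, and Tardella \cite{MMTT20}
obtained the same answers for the larger class of discrete midpoint convex
functions, which satisfy
\begin{equation}\label{dmc}
 f(x)+f(y)\ \ge\ f\left(\left\lceil\frac{x+y}{2}\right\rceil\right)
 +f\left(\left\lfloor\frac{x+y}{2}\right\rfloor\right)
 \qquad(\|x-y\|_\infty=2)
\end{equation}
on a suitable domain. Tamura and Tsurumi \cite{TT21} did so for another way of
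rounding the midpoint. In both papers the proof rests on a parallelogram
inequality that is particular to the rounding.

All these classes, as well as the ${\rm M}^\natural$-, ${\rm L}^\natural_2$-, and
${\rm M}^\natural_2$-convex functions, are contained in the class of
\emph{integrally convex} functions of Favati and Tardella \cite{FT90}; see
\cite{MT23} for a survey. Much less is known at this level of generality.
Integral convexity can be lost under scaling when $n\ge3$, and the known
proximity bound is
\begin{equation}\label{oldbound}
 \frac{(n+1)!}{2^{n-1}}\,(\alpha-1)
\end{equation}
\cite{MMTT19}. This bound is proved for all points that are optimal for
$f^\alpha$ in their neighborhood of radius one. To our knowledge nothing better
has been published even for global minimizers of $f^\alpha$.

We show that polynomial proximity holds for minimizers of the scaled function
throughout the class of integrally convex functions, and that it is a
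consequence of a single geometric property. Let $R_n={\rm O}(n^4\log^3(2n))$ be the
integer defined in \eqref{Rdef}. Our results are the following.
\begin{itemize}
\item
If $f$ is integrally convex and $y$ minimizes $f^\alpha$, even if only in the
neighborhood of radius $R_n$, then $\alpha y$ is within $\alpha R_n$ of a
minimizer of $f$ (Theorem~\ref{THic}). The bound also holds in the converse
direction (Theorem~\ref{THicconv}).
\item
For every $\alpha$, optimality for $f^\alpha$ in the neighborhood of radius $2R_n$
implies global optimality (Theorem~\ref{THlocal}).
\item
Every subclass of integrally convex functions that is stable under translation
and scaling has a polynomial proximity theorem with the usual hypothesis of
radius one (Corollary~\ref{COstable}). This covers discrete midpoint convexity on
a box for every translation-invariant rounding rule (Theorem~\ref{THrule}).
\item
The only property of integral convexity that is needed is that the edges of the
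convex extension have directions in $\{-1,0,+1\}^n$. Polynomial proximity holds
for every polyhedral convex function with small integer edge directions
(Theorem~\ref{THmain}), and in particular for linear programs over polytopes
with such edges (Corollary~\ref{COip}).
\end{itemize}
Two limits of these results should be stated. The exponent $4$ is not claimed to
be optimal; the lower bound we know is $n(\alpha-1)$. Also, for a general
integrally convex function and a point that is optimal for $f^\alpha$ only within
radius one, we do not improve \eqref{oldbound}.

The last item is of a different nature from earlier proximity theorems in integer
programming. The argument of \cite{CGST86} decomposes the difference of two
solutions into circuits of $A$, that is, into directions determined by $n-1$ rows,
whether or not these rows meet in an edge. Later results assume bounds on
subdeterminants \cite{CKPW22}, on Graver elements \cite{HKW14}, or on the entries
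and the number of equations \cite{EW20}. A polytope with edge directions in
$\{-1,0,+1\}^n$ can have exponentially large circuits and subdeterminants
(Example~\ref{EXzono}). Edge directions have been used as a parameter for other
purposes, for example in convex maximization \cite{OR04}.

Our proof follows a path of minimizers of linearly perturbed functions, and
borrows several ideas. An integer objective vector gains at least one unit along a
step in an integer direction that is not orthogonal to it. This underlies the
diameter bound of Kleinschmidt and Onn \cite{KO92}, and was combined with scaling
of the objective by Del Pia and Michini \cite{DM22}. Paths obtained by moving the
objective along a few segments appear in the shadow simplex method \cite{DH16}.
We choose the perturbations by slicing repeatedly along flat directions, as in
Lenstra's algorithm \cite{Len83}, and by Babai's rounding \cite{Bab86}. A different
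link between proximity and flatness, under bounded subdeterminants, is given in
\cite{CKPW22}. The new ingredient is a sequence of penalty functions that keeps the
whole path flat in many integer directions at once.

Section~\ref{SCprelim} collects the definitions and the known results that we use.
The proximity theorems are presented in Section~\ref{SCprox}. Their consequences for
scaling and for minimization are derived in Sections~\ref{SCscaling} and
\ref{SCalg}. Section~\ref{SCproof} contains the proof of Theorem~\ref{THmain}, on
which the other results depend.

\section{Integral Convexity and Edge Directions}
\label{SCprelim}

Throughout, $\|\cdot\|$ is the $\ell_\infty$-norm and $\|\cdot\|_2$ is the Euclidean
norm. The effective domain of a function is the set on which it is finite, and is
assumed to be nonempty.

\subsection{Integrally convex functions}

For $x\in\RR^n$ let $N(x)=\{z\in\ZZ^n\mid \|x-z\|<1\}$. The \emph{local convex
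extension} of $f:\ZZ^n\to\RR\cup\{+\infty\}$ is
\begin{equation}\label{localext}
 \tilde f(x)=\min\Bigl\{\sum_{z\in N(x)}\lambda_z f(z)\ \Bigm|\
 \sum_{z\in N(x)}\lambda_z z=x,\ \sum_{z\in N(x)}\lambda_z=1,\ \lambda_z\ge0\Bigr\},
\end{equation}
and $f$ is \emph{integrally convex} if $\tilde f$ is convex on $\RR^n$.
Integral convexity is preserved by integer translations and by restriction to an
integer box. It is also preserved by adding $\varepsilon\|x-x^*\|_1$ with
$\varepsilon>0$ and $x^*\in\ZZ^n$, because this function is convex, and is affine on
every integer unit cube.

\begin{theorem}[\cite{FT90}; see also \cite{MMTT20}]\label{THft}
\quad

\noindent{\rm (1)}
Let $f$ be integrally convex and $x\in\dom f$. If $f(x)\le f(x+d)$ for all
$d\in\{-1,0,+1\}^n$, then $x$ is a minimizer of $f$.

\noindent{\rm (2)}
Suppose that $\dom f$ is an integer box, possibly unbounded. Then $f$ is integrally
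convex if and only if $f(x)+f(y)\ge 2\tilde f((x+y)/2)$ for all $x,y\in\ZZ^n$ with
$\|x-y\|=2$.
\finbox
\end{theorem}

\subsection{Edges of polyhedral convex functions}

Let $F:\RR^n\to\RR\cup\{+\infty\}$ be a polyhedral convex function with a bounded
effective domain. For $p\in\RR^n$ the polytope
\[
 X_F(p)=\argmin_x\,\{F(x)-\ip{p}{x}\}
\]
is called a \emph{cell} of $F$. The cells are the projections of the nonempty bounded
faces of the epigraph, so every nonempty face of a cell is a cell. A one-dimensional
cell is an \emph{edge} of $F$. For a positive integer $\Delta$, we say that $F$ has
\emph{edge size at most $\Delta$} if every edge is parallel to a vector
$d\in\ZZ^n$ with $\|d\|\le\Delta$. Nothing is assumed about the lengths of the edges or
the positions of their endpoints. The property is invariant under real translations
and dilations of the variable, and under the addition of a linear function.

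We use linear programming duality in the following form.

\begin{proposition}\label{PRdual}
Let $L$ be a linear subspace. A point $x\in\dom F$ minimizes $F$ on $x+L$ if and only
if $x\in X_F(p)$ for some $p\in L^\perp$.
\finbox
\end{proposition}

The next observation is well known for integrally convex sets \cite{MT23}.

\begin{proposition}\label{PRicedge}
If $f$ is integrally convex and $\dom f$ is bounded, then $\tilde f$ is a polyhedral
convex function of edge size at most one.
\end{proposition}
\begin{proof}
Since $\tilde f$ is convex, \eqref{localext} shows that its epigraph is the convex
hull of the epigraph of $f$. Hence $\tilde f$ is polyhedral. Take a nonintegral point
$x$ of an edge $X_{\tilde f}(p)$, and optimal coefficients in \eqref{localext}. Every
$z$ with $\lambda_z>0$ belongs to $X_{\tilde f}(p)$, and there are at least two such
points. The difference of two points of $N(x)$ lies in $\{-1,0,+1\}^n$.
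\end{proof}

\subsection{Flatness}

The \emph{width} of a compact set $K$ along a vector $a$ is
$\max\{\ip{a}{x-y}\mid x,y\in K\}$. For a lattice $\Lambda$, the dual lattice
$\Lambda^*$ consists of the vectors in the span of $\Lambda$ that have an integer inner
product with every point of $\Lambda$. We use Khinchine's flatness theorem, with the
bound of Reis and Rothvoss.

\begin{theorem}[\cite{RR23}]\label{THflat}
There is a number $W=W_n\ge1$ with $W={\rm O}(n\log^2(2n))$ and the following property.
Let $\Lambda$ be a lattice of rank between $1$ and $n$, and let $K$ be a compact convex
set that is full-dimensional in the span of $\Lambda$. If the relative interior of $K$
contains no point of $\Lambda$, then $K$ has width at most $W$ along some nonzero
vector of $\Lambda^*$.
\finbox
\end{theorem}

Our proximity bound is
\begin{equation}\label{Rdef}
 R(n,\Delta)=\bigl\lceil 2^{12}\,n^3W\Delta\log_2(2nW\Delta)\bigr\rceil
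 ={\rm O}\bigl(n^4\Delta\log^3(2n\Delta)\bigr),
 \qquad R_n=R(n,1).
\end{equation}
Any valid value of $W$ may be used here. The older bound $W={\rm O}(n^2)$ of \cite{KL88}
already makes $R_n$ polynomial, and the recent bound $W={\rm O}(n\sqrt{\log n})$ of
\cite{LRR26} gives $R_n={\rm O}(n^4\log^{3/2}n)$.

\section{Proximity Theorems}
\label{SCprox}

\subsection{Polyhedral convex functions}

The following is the main theorem of the paper.

\begin{theorem}\label{THmain}
Let $F:\RR^n\to\RR\cup\{+\infty\}$ be a polyhedral convex function with a bounded
effective domain and edge size at most $\Delta$. Let $z\in\dom F$ and $R=R(n,\Delta)$.
If
\[
 F(z)\le F(z+d)\qquad\mbox{for all $d\in\ZZ^n$ with $\|d\|\le R$},
\]
then $F$ has a minimizer $x^*\in\RR^n$ with $\|x^*-z\|<R$.
\end{theorem}
\begin{proof}
See Section~\ref{SCproof}.
\end{proof}

For linear objective functions it takes the following form.

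\begin{corollary}\label{COip}
Let $P\subseteq\RR^n$ be a polytope containing an integer point, and suppose that every
edge of $P$ is parallel to an integer vector $d$ with $\|d\|\le\Delta$. For
$c\in\RR^n$ consider
\[
 {\rm (LP)}\quad\max\{\ip{c}{x}\mid x\in P\},\qquad\qquad
 {\rm (IP)}\quad\max\{\ip{c}{x}\mid x\in P\cap\ZZ^n\}.
\]
{\rm (1)}
Every optimal solution of {\rm (IP)} is within distance $R(n,\Delta)$ of an optimal
solution of {\rm (LP)}.

\noindent{\rm (2)}
Every optimal vertex of {\rm (LP)} is within distance $R(n,\Delta)$ of an optimal
solution of {\rm (IP)}.
\end{corollary}
\begin{proof}
(1) Apply Theorem~\ref{THmain} to the function equal to $-\ip{c}{x}$ on $P$ and to
$+\infty$ elsewhere. Its edges are the edges of $P$.

(2) Let $x^*$ be an optimal vertex, and choose $c_0$ so that $x^*$ is the only
maximizer of $\ip{c_0}{x}$ over $P$. For $\varepsilon>0$, the point $x^*$ is the only
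real optimum for $c+\varepsilon c_0$. As $P\cap\ZZ^n$ is finite, every integer optimum
for $c+\varepsilon c_0$ is an integer optimum for $c$ when $\varepsilon$ is small.
Apply (1) to $c+\varepsilon c_0$.
\end{proof}

\begin{example}\rm\label{EXzono}
Every edge of a Minkowski sum of polytopes is parallel to an edge of a summand. Hence
Corollary~\ref{COip} applies with $\Delta=1$ to $P=t+\sum_i\lambda_iP_i$, where
$t\in\RR^n$, the $\lambda_i$ are positive reals, and the $P_i$ are any number of
$\{0,1\}$-polytopes. For instance, let the $P_i$ be all the segments joining two points
of $\{0,1\}^n$. For $k=2,\ldots,n$, the hyperplane $x_k=x_1+\cdots+x_{k-1}$ is spanned by
vectors of $\{-1,0,+1\}^n$, and so it is parallel to a facet of $P$. These $n-1$
hyperplanes meet in the line spanned by $(1,1,2,4,\ldots,2^{n-2})$. Every integer
constraint matrix for $P$ therefore has this vector as a circuit, and has a
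subdeterminant of absolute value at least $2^{n-2}$. The bounds in terms of circuits or
subdeterminants are exponential for $P$.
\finbox
\end{example}

\subsection{Integrally convex functions}

We now obtain the polynomial proximity theorem for integrally convex functions. No
boundedness of the domain is required, and the existence of a minimizer is part of the
conclusion.

\begin{theorem}\label{THic}
Let $f:\ZZ^n\to\RR\cup\{+\infty\}$ be integrally convex, $\alpha$ a positive integer, and
$x^\alpha\in\dom f$. If
\begin{equation}\label{Rlocal}
 f(x^\alpha)\le f(x^\alpha+\alpha d)\qquad\mbox{for all $d\in\ZZ^n$ with $\|d\|\le R_n$},
\end{equation}
then $f$ has a minimizer $x^*\in\ZZ^n$ with $\|x^*-x^\alpha\|\le\alpha R_n$.
In particular, this holds if $x^\alpha$ minimizes $f$ over $x^\alpha+\alpha\ZZ^n$.
\end{theorem}
\begin{proof}
We may assume $x^\alpha=\veczero$. Define $F(x)=\tilde f(\alpha x)$ if $\|x\|\le R_n$, and
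$F(x)=+\infty$ otherwise. Proposition~\ref{PRicedge}, applied to the restriction of $f$ to
the box $[-\alpha R_n,\alpha R_n]^n$, shows that $F$ has edge size at most one. By
Theorem~\ref{THmain}, $F$ has a minimizer $x$ with $\|x\|<R_n$. Then $\alpha x$ is a local
minimizer of the convex function $\tilde f$, and hence a global one. By \eqref{localext},
some $x^*\in N(\alpha x)$ satisfies $f(x^*)\le\tilde f(\alpha x)$. This point minimizes $f$,
and $\|x^*\|\le\alpha R_n$.
\end{proof}

The same bound holds in the opposite direction.

\begin{theorem}\label{THicconv}
Let $f$ be integrally convex, $x^*$ a minimizer of $f$, $\alpha$ a positive integer, and
$x^0\in\dom f$. Then $f$ has a minimizer $x^\alpha$ over $x^0+\alpha\ZZ^n$ with
$\|x^\alpha-x^*\|\le\alpha R_n$.
\end{theorem}
\begin{proof}
Take any $y\in\dom f\cap(x^0+\alpha\ZZ^n)$. Restrict $f$ to a bounded integer box containing
$y$ and $x^*$, and add $\varepsilon\|x-x^*\|_1$ with $\varepsilon>0$. The resulting function
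$g$ is integrally convex, and $x^*$ is its only minimizer. Let $y'$ minimize $g$ over
$x^0+\alpha\ZZ^n$. Theorem~\ref{THic} gives $\|y'-x^*\|\le\alpha R_n$. Since the box is finite,
$f(y')\le f(y)$ when $\varepsilon$ is small. Thus the best of the finitely many points of
$x^0+\alpha\ZZ^n$ within distance $\alpha R_n$ of $x^*$ is at least as good as every $y$.
\end{proof}

A bound in Theorem~\ref{THic} must be at least linear in $n$.

\begin{example}[\cite{MMTT19,MMTT20}]\rm\label{EXlower}
Let $X$ be the set of $x\in\ZZ^n$ such that $x_1-x_2,\ldots,x_{n-1}-x_n$, and $x_n$ all lie in
$[0,\alpha-1]$. The function $f(x)=-x_1$ with $\dom f=X$ is ${\rm L}^\natural$-convex. We have
$X\cap\alpha\ZZ^n=\{\veczero\}$, whereas the minimizer of $f$ has $x_1=n(\alpha-1)$.
\finbox
\end{example}

\section{Scaling Operations}
\label{SCscaling}

A point $x^\alpha\in\dom f$ is an \emph{$\alpha$-local minimizer} of $f$ if
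$f(x^\alpha)\le f(x^\alpha+\alpha d)$ for all $d\in\{-1,0,+1\}^n$. Since scaling can destroy
integral convexity, such a point need not minimize $f$ over $x^\alpha+\alpha\ZZ^n$. The
following example is of the type used for the quadratic lower bound in \cite{MMTT19}.

\begin{example}\rm\label{EXlocal}
For a $2\times2$ matrix with entries in $\{0,1\}$, form the vector in $\ZZ^5$ that consists of
its total sum, its two row sums, and its two column sums. Let $X$ be the set of these vectors.
The system that bounds the entries and the five sums is totally unimodular, and hence
$f(x)=-x_1$ with $\dom f=X$ is integrally convex. We have
$X\cap2\ZZ^5=\{\veczero,(4,2,2,2,2)\}$. Thus $\veczero$ is a $2$-local minimizer of $f$, but does
not minimize $f$ over $2\ZZ^5$.
\finbox
\end{example}

The local optimality criterion does survive scaling if the radius is enlarged to a polynomial
in $n$, independent of $\alpha$.

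\begin{theorem}\label{THlocal}
Let $f$ be integrally convex, $\alpha$ a positive integer, and $y\in\dom f^\alpha$. Then $y$
minimizes $f^\alpha$ if and only if $f^\alpha(y)\le f^\alpha(y+d)$ for all $d\in\ZZ^n$ with
$\|d\|\le2R_n$.
\end{theorem}
\begin{proof}
Suppose that the local condition holds. Theorem~\ref{THic} gives a minimizer $x^*$ of $f$ with
$\|x^*-\alpha y\|\le\alpha R_n$. Theorem~\ref{THicconv} gives a minimizer $y'$ of $f^\alpha$ with
$\|\alpha y'-x^*\|\le\alpha R_n$. Then $\|y'-y\|\le2R_n$, and so $f^\alpha(y)\le f^\alpha(y')$.
The converse is trivial.
\end{proof}

When scaling preserves integral convexity, radius one is enough.

\begin{corollary}\label{COstable}
Let $x^\alpha$ be an $\alpha$-local minimizer of $f$. If both $f$ and
$y\mapsto f(x^\alpha+\alpha y)$ are integrally convex, then $f$ has a minimizer $x^*$ with
$\|x^*-x^\alpha\|\le\alpha R_n$. In particular, this bound holds in every class of integrally
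convex functions that is closed under integer translations and scaling.
\end{corollary}
\begin{proof}
By Theorem~\ref{THft}\,(1), $x^\alpha$ minimizes $f$ over $x^\alpha+\alpha\ZZ^n$. Apply
Theorem~\ref{THic}.
\end{proof}

We apply this to discrete midpoint convexity with arbitrary rounding. A \emph{rounding rule} is
any map $r$ that assigns to each $z\in\ZZ^n$ with $\|z\|=2$ a point $r(z)\in N(z/2)$. Call $f$
\emph{$r$-midpoint convex} if $\dom f$ is an integer box, possibly unbounded, and
\begin{equation}\label{rmid}
 f(x)+f(x+z)\ \ge\ f(x+r(z))+f(x+z-r(z))\qquad(x,z\in\ZZ^n,\ \|z\|=2).
\end{equation}
The rule $r(z)=\lceil z/2\rceil$ gives \eqref{dmc}. Rounding $z/2$ away from zero gives the
inequality of \cite{TT21} for pairs at distance two. Every rule defines a large class. Indeed,
for $f(x)=\|x\|_2^2$ the two sides of \eqref{rmid} differ by $2\ip{r(z)}{z-r(z)}\ge2$, so the
values of this function can be perturbed independently by up to $1/2$.

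\begin{theorem}\label{THrule}
Let $r$ be a rounding rule, $f$ an $r$-midpoint convex function, and $\alpha$ a positive
integer.

\noindent{\rm (1)}
For every $x^0\in\dom f$, the function $y\mapsto f(x^0+\alpha y)$ is $r$-midpoint convex and
integrally convex.

\noindent{\rm (2)}
Every $\alpha$-local minimizer of $f$ is within distance $\alpha R_n$ of a minimizer of $f$.
\end{theorem}
\begin{proof}
(1) We use the telescoping argument of \cite{MMTT20}. The scaled function has a box as its
domain. Let $\|z\|=2$, $a=r(z)$, and $b=z-a$, and suppose that $x,x+\alpha z\in\dom f$. The
components $a_l$ and $b_l$ lie between $0$ and $z_l$ for each $l$. Hence the points $x+ia+jb$
with $0\le i,j\le\alpha$ lie in $\dom f$. Summing \eqref{rmid} over the base points $x+ia+jb$ with
$0\le i,j\le\alpha-1$ gives
\[
 f(x)+f(x+\alpha z)\ge f(x+\alpha a)+f(x+\alpha b),
\]
which is \eqref{rmid} for the scaled function. Since $a,b\in N(z/2)$, every $r$-midpoint convex
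function satisfies the condition of Theorem~\ref{THft}\,(2), and is integrally convex.

(2) This follows from (1) and Corollary~\ref{COstable}.
\end{proof}

\section{Minimization Algorithm}
\label{SCalg}

Let $f$ be integrally convex, and suppose that the $\ell_\infty$-diameter $K_\infty\ge1$ of
$\dom f$ is finite. Assume that $K_\infty$ and a point of $\dom f$ are given. The theorems above
justify the standard proximity-scaling scheme with a search region of polynomial radius.

\begin{tabbing}
\= {\bf Scaling algorithm for integrally convex functions}\\
\> \quad S0: \= Take $x\in\dom f$, and let $\alpha$ be the least power of two with
 $2\alpha>K_\infty$.\\
\> \quad S1: \> Find $y\in\ZZ^n$ minimizing $f(x+\alpha y)$ subject to $\|y\|\le3R_n$, and replace
 $x$ by $x+\alpha y$.\\
\> \quad S2: \> If $\alpha=1$, output $x$. Otherwise halve $\alpha$ and return to S1.
\end{tabbing}

\begin{theorem}\label{THalg}
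The algorithm outputs a minimizer of $f$. With exhaustive search in Step~{\rm S1}, it makes
${\rm O}((6R_n+1)^n\log(2K_\infty))$ function evaluations and uses them only in comparisons.
\end{theorem}
\begin{proof}
We show that $x$ minimizes $f$ over $x+2\alpha\ZZ^n$ whenever Step~S1 begins. Initially $x$ is the
only point of this set in $\dom f$. Given the property, Theorem~\ref{THic} provides a minimizer of
$f$ within $2\alpha R_n$ of $x$. Theorem~\ref{THicconv} then provides a minimizer over
$x+\alpha\ZZ^n$ within $3\alpha R_n$ of $x$. So the new point minimizes $f$ over $x+\alpha\ZZ^n$.
There are ${\rm O}(\log(2K_\infty))$ phases.
\end{proof}

The factor depending on the dimension is $n^{{\rm O}(n)}$, compared with
$(12(n+1)!/2^{n-1})^n=n^{\Theta(n^2)}$ for the scaling algorithm of \cite{MMTT19}. We do not claim
that it is optimal among all algorithms.

\section{Proof of Theorem \ref{THmain}}
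\label{SCproof}

We may assume $z=\veczero$ and $F(\veczero)=0$. Let $G$ be equal to $F$ on the box $[-R,R]^n$ and to
$+\infty$ outside it, and write $X(p)=X_G(p)$. Then
\begin{equation}\label{Gnonneg}
 G(\veczero)=0,\qquad G(d)\ge0\quad(d\in\ZZ^n).
\end{equation}
It suffices to find a minimizer of $G$ in the interior of the box, since by convexity such a point
minimizes $F$. The function $G$ may have edges in new directions, and we take care of this in
Lemma~\ref{LMmoves}.

The plan is as follows. When $p$ moves along an integer vector $b$, a point of $X(p)$ can be made to
follow it over a distance of at most $\Delta$ times the change in $\ip{b}{x}$
(Section~\ref{SCsens}). We therefore look for a short sequence of integer directions along which the
relevant points are flat. The flatness theorem supplies a chain of subspaces
$\RR^n=L_0\supset L_1\supset\cdots\supset L_s$ such that $\veczero$ minimizes $G$ on $L_s$
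(Section~\ref{SCflag}). Each flat direction is at first flat only inside one subspace of the chain.
Duality turns this into penalty functions that control it on all of $\RR^n$ (Section~\ref{SCpen}).
Using the penalties, we pass from a minimizer on a translate of $L_k$ to a minimizer on a translate
of $L_{k-1}$ at polynomial cost (Section~\ref{SCstep}). Repeating this for $k=s,\ldots,1$ completes
the proof.

\subsection{Sensitivity of minimizers}
\label{SCsens}

Let $L$ be a linear subspace and $w\in\RR^n$. Consider all representations
\begin{equation}\label{repr}
 w\equiv\sum_{i=1}^r\lambda_id_i\pmod L,
\end{equation}
where $\lambda_i\in\RR$, $d_i\in\ZZ^n$, $\|d_i\|\le\Delta$, and $d_1,\ldots,d_r$ are linearly
independent modulo $L$. There are finitely many, and there is at least one because the unit vectors
are available. Let $\gamma_L(w)$ be the maximum of $\|\sum_i\lambda_id_i\|$ over these
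representations. The first lemma is a sensitivity estimate in the style of Hoffman \cite{Hof52}.

\begin{lemma}\label{LMsens}
Let $x,y\in\dom F$, and suppose that $x$ minimizes $F$ on $x+L$. Then $F$ has a minimizer $x'$ on
$y+L$ with $\|x'-x\|\le\gamma_L(y-x)$.
\end{lemma}
\begin{proof}
Put $\gamma=\gamma_L(y-x)$. For $t\in[0,1]$ let $\varphi(t)$ be the minimum of $F$ on
$x+t(y-x)+L$. The function $\varphi$ is convex, piecewise linear, and continuous. Let $T$ be the set
of $t\in[0,1]$ for which the minimum is attained at a point $w$ with $\|w-x\|\le t\gamma$. This set is
closed and contains $0$. Let $t_0=\max T$, with a corresponding point $w_0$, and suppose that $t_0<1$.

Choose $t_1\in(t_0,1]$ so that $\varphi$ is affine on $[t_0,t_1]$, and let $w_1$ be a minimizer for
$t_1$. The midpoint $\bar w$ of $w_0$ and $w_1$ satisfies
\[
 F(\bar w)\le\frac{F(w_0)+F(w_1)}{2}=\varphi\Bigl(\frac{t_0+t_1}{2}\Bigr)\le F(\bar w).
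\]
Thus $\bar w$ minimizes $F$ on $\bar w+L$. By Proposition~\ref{PRdual} it lies in a cell $C=X_F(p)$
with $p\in L^\perp$. Equality in the display shows that $w_0,w_1\in C$.

The tangent cone of $C$ at $w_0$ is generated by vectors parallel to edges of $C$. Indeed, it is the
sum of the linear space parallel to the smallest face containing $w_0$ and the tangent cone at a
vertex of that face. The edges of $C$ are edges of $F$, so the generators can be taken to be integer
vectors of norm at most $\Delta$. The cone contains $w_1-w_0$, which is congruent to
$(t_1-t_0)(y-x)$ modulo $L$. By Carath\'eodory's theorem in $\RR^n/L$, the cone contains a vector
$v=\sum_i\lambda_id_i$ that represents $y-x$ as in \eqref{repr}. In particular $\|v\|\le\gamma$.

For small $\varepsilon>0$ the point $w_0+\varepsilon v$ lies in $C$, so it minimizes $F$ on
$x+(t_0+\varepsilon)(y-x)+L$. Its distance from $x$ is at most $(t_0+\varepsilon)\gamma$. This
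contradicts the choice of $t_0$. Hence $1\in T$.
\end{proof}

For a rational subspace $L$, let $\det L$ be the determinant of the lattice $L\cap\ZZ^n$, with
$\det\{\veczero\}=1$. We need two cases of Lemma~\ref{LMsens}, transferred to $G$.

\begin{lemma}\label{LMmoves}
\quad

\noindent{\rm (1)}
Let $x\in X(p)$, $b\in\ZZ^n$, and $\lambda>0$. There is $x'\in X(p+\lambda b)$ with
\[
 \|x'\|\le\|x\|+\Delta\,|\ip{b}{x'-x}|.
\]
{\rm (2)}
Let $L$ be a rational subspace and $x,y\in\dom G$, and suppose that $x$ minimizes $G$ on $x+L$. Then
$G$ has a minimizer $x'$ on $y+L$ with
\[
 \|x'\|\le\|x\|+n(\sqrt n\,\Delta)^n(\det L)\,\|y-x\|.
\]
\end{lemma}
\begin{proof}
We first prove the following statement for any subspace $L$ and any $p\in\RR^n$.

\medskip\noindent
{\bf Claim.}
If $x,y\in\dom G$ and $x$ minimizes $G-\ip{p}{\cdot}$ on $x+L$, then $G-\ip{p}{\cdot}$ has a minimizer
$x'$ on $y+L$ with $\|x'\|\le\|x\|+\gamma_L(y-x)$.

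\medskip
If $\|x\|+\gamma_L(y-x)\ge R$, any minimizer on $y+L$ will do. Otherwise $x$ is in the interior of the
box, and so it minimizes $F-\ip{p}{\cdot}$ on $x+L$. Lemma~\ref{LMsens}, applied to this function,
gives a minimizer $x'$ on $y+L$ with $\|x'\|\le\|x\|+\gamma_L(y-x)<R$. This point lies in the box, which
proves the Claim.

(1) We may assume $b\ne\veczero$. Take $y\in X(p+\lambda b)$ and $L=b^\perp$. A representation
\eqref{repr} of $y-x$ has at most one term $\lambda_1d_1$, and then $|\ip{b}{d_1}|\ge1$. Hence
$\gamma_L(y-x)\le\Delta|\ip{b}{y-x}|$. Let $x'$ be given by the Claim. Since $\ip{b}{\cdot}$ is constant
on $y+L$, we have $x'\in X(p+\lambda b)$ and $\ip{b}{x'}=\ip{b}{y}$.

(2) Consider a representation \eqref{repr} of $y-x$. The parallelepiped spanned by $d_1,\ldots,d_r$
and a basis of $L\cap\ZZ^n$ has volume at least one, since its Gram determinant is a positive integer.
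Replacing $d_i$ by $y-x$ multiplies the volume by $|\lambda_i|$. Hadamard's inequality gives
\[
 |\lambda_i|\le\sqrt n\,\|y-x\|\,(\sqrt n\,\Delta)^{r-1}\det L.
\]
Hence $\gamma_L(y-x)\le n(\sqrt n\,\Delta)^n(\det L)\|y-x\|$. Apply the Claim with $p=\veczero$.
\end{proof}

\subsection{A chain of flat directions}
\label{SCflag}

\begin{lemma}\label{LMflag}
There are an integer $s$ with $0\le s\le n$ and linearly independent vectors
$a_0,\ldots,a_{s-1}\in\ZZ^n$ such that the subspaces
\[
 L_j=\{x\in\RR^n\mid\ip{a_i}{x}=0\ \ (i<j)\}\qquad(j=0,\ldots,s)
\]
have the following properties.

\noindent{\rm (1)}
The number $m_j=-\min\{G(x)\mid x\in L_j\}$ is positive for $j<s$, and $m_s=0$.

\noindent{\rm (2)}
For $j<s$, the set $K_j=\{x\in L_j\mid G(x)\le0\}$ has width at most $W$ along $a_j$.

\noindent{\rm (3)}
$\det L_j\le(3\sqrt n\,R)^n$ for all $j$.
\end{lemma}
\begin{proof}
Start with $L_0=\RR^n$, and suppose that $L_j$ has been constructed. We have $m_j\ge0$ because
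$G(\veczero)=0$. If $m_j=0$, stop with $s=j$. This happens at the latest when $j=n$.

Suppose that $m_j>0$. Put $l=\dim L_j\ge1$ and $\Lambda=L_j\cap\ZZ^n$, and let $B$ be the Euclidean unit
ball of $L_j$. Let $t\ge0$ be the least number such that $K=K_j+tB$ has $l$-dimensional volume at least
$(\det L_j)/2$. We enlarge $K_j$ in this way only to obtain (3).

If $t=0$, then $K=K_j$ is full-dimensional in $L_j$. Each interior point of $K_j$ is a proper convex
combination of a minimizer of $G$ on $L_j$ and another point of $K_j$. So $G<0$ in the interior, which
by \eqref{Gnonneg} contains no point of $\Lambda$. If $t>0$, then $\vol\,K=(\det L_j)/2$. The average
number of points of $\Lambda$ in a translate of $K$ is then $1/2$, and some translate contains none. In
both cases Theorem~\ref{THflat} gives a nonzero $\bar a\in\Lambda^*$ along which $K$ has width at most
$W$. We may take $\bar a$ to be primitive in $\Lambda^*$.

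A basis of $\Lambda$ extends to a basis of $\ZZ^n$, so there is $a_j\in\ZZ^n$ with
$\ip{a_j}{x}=\ip{\bar a}{x}$ for all $x\in L_j$. Then (2) holds, $a_j\notin L_j^\perp$, and
\[
 \det L_{j+1}=\|\bar a\|_2\,\det L_j .
\]
If $t\ge W/2$, then $2t\|\bar a\|_2\le W$ gives $\|\bar a\|_2\le1$, and (3) is inherited from $L_j$.
Otherwise $K$ lies in a Euclidean ball of diameter $2\sqrt n\,R+W\le3\sqrt n\,R$, and in a slab of
thickness $W/\|\bar a\|_2$. Hence
\[
 \tfrac12\det L_j\le\vol\,K\le\frac{W}{\|\bar a\|_2}\,(3\sqrt n\,R)^{l-1},
\]
and so $\det L_{j+1}\le2W(3\sqrt n\,R)^{l-1}\le(3\sqrt n\,R)^n$.
\end{proof}

By (3), the coefficient of $\|y-x\|$ in Lemma~\ref{LMmoves}\,(2) for $L=L_j$ is at most
\begin{equation}\label{chidef}
 \chi=n\,(3nR\Delta)^n .
\end{equation}
This number is exponential, but only its logarithm will enter the bound.

\subsection{Penalty functions}
\label{SCpen}

The numbers $m_j$ may have entirely different magnitudes. The next lemma brings them to a common
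scale, and extends the width estimate from $K_j$ to the whole space.

\begin{lemma}\label{LMpen}
For each $j<s$ there are $\tau_j>0$, $u_j\in L_j^\perp$, and $v_j\in a_j+L_j^\perp$ such that the
function
\[
 \sigma_j(x)=2W+\tau_jG(x)-\ip{u_j}{x}
\]
satisfies $|\ip{v_j}{x}|\le\sigma_j(x)$ for all $x\in\RR^n$.
\end{lemma}
\begin{proof}
Put $\tau_j=W/m_j$. We first show that
\begin{equation}\label{onLj}
 |\ip{a_j}{x}|\le2W+\tau_jG(x)\qquad(x\in L_j).
\end{equation}
Since $\veczero\in K_j$, we have $|\ip{a_j}{x}|\le W$ on $K_j$. Also $\tau_jG\ge-W$ on $L_j$, so
\eqref{onLj} holds on $K_j$. Now let $x\in L_j$ with $0<G(x)<+\infty$. Let $\hat x$ minimize $G$ on
$L_j$, and put $\theta=m_j/(m_j+G(x))$. By convexity $\hat x+\theta(x-\hat x)\in K_j$. Therefore
\[
 |\ip{a_j}{x-\hat x}|\le W/\theta=W+\tau_jG(x),
\]
and \eqref{onLj} follows because $|\ip{a_j}{\hat x}|\le W$.

Thus both polyhedral convex functions $2W+\tau_jG\mp\ip{a_j}{\cdot}$ are nonnegative on $L_j$. Applying
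Proposition~\ref{PRdual} at their minimizers on $L_j$, we obtain $p^+,p^-\in L_j^\perp$ with
\[
 \ip{\pm a_j+p^\pm}{x}\le2W+\tau_jG(x)\qquad(x\in\RR^n).
\]
Set $u_j=(p^++p^-)/2$ and $v_j=a_j+(p^+-p^-)/2$. Then $\pm a_j+p^\pm=u_j\pm v_j$, and the two
inequalities give the assertion.
\end{proof}

For $k=1,\ldots,s$ define
\[
 \Phi_k=\sigma_0+\cdots+\sigma_{k-1},\qquad\qquad\Omega=4nW .
\]
Each $\sigma_j$ is nonnegative, and $\sigma_j(\veczero)=2W$. Hence
\begin{equation}\label{Phimono}
 0\le\Phi_1\le\cdots\le\Phi_s,\qquad\qquad\Phi_k(\veczero)\le\Omega/2 .
\end{equation}
Moreover,
\begin{equation}\label{Phiform}
 \Phi_k=2kW+T_kG-\ip{U_k}{\cdot}\qquad\mbox{with $T_k>0$ and $U_k\in L_{k-1}^\perp$}.
\end{equation}

The vectors $v_0,\ldots,v_{k-1}$ form a basis of $L_k^\perp$. For
$\xi=\sum_{j<k}\beta_jv_j$ we write $[\xi]=\max_j|\beta_j|$. Lemma~\ref{LMpen} gives
\begin{equation}\label{control}
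 |\ip{\xi}{x}|\le[\xi]\,\Phi_k(x)\qquad(\xi\in L_k^\perp,\ x\in\dom G).
\end{equation}
In this norm, every vector can be rounded to an integer vector with a small error.

\begin{lemma}\label{LMround}
Let $0\le k\le s$. For every $c\in L_k^\perp$ there is $b\in L_k^\perp\cap\ZZ^n$ with $[c-b]\le1/2$.
\end{lemma}
\begin{proof}
The integer vector $a_j$ is equal to $v_j$ plus a combination of $v_0,\ldots,v_{j-1}$. For
$j=k-1,\ldots,0$ in turn, subtract from $c$ an integer multiple of $a_j$ that brings the coefficient of
$v_j$ into $[-1/2,1/2]$. The coefficients with larger indices are not affected.
\end{proof}

\subsection{Removing one constraint}
\label{SCstep}

Define
\begin{equation}\label{Edef}
 h=\bigl\lceil\log_2\bigl(18(n+1)R\chi\bigr)\bigr\rceil,\qquad\qquad
 E=1+\Omega\Delta\,\bigl(12(h+1)+6n\bigr).
\end{equation}

\begin{proposition}\label{PRstep}
Let $1\le k\le s$. Suppose that $y$ minimizes $G$ on $y+L_k$ and that $\Phi_k(y)\le\Omega/2$. Then
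$\Phi_k$ has a minimizer $y'$ on $\RR^n$ with $\|y'\|\le\|y\|+E$.
\end{proposition}

\begin{proof}
Write $\Phi=\Phi_k$ and $L=L_k$, and put
\[
 Y(c)=\argmin_x\,\{\Phi(x)-\ip{c}{x}\}=X\bigl((U_k+c)/T_k\bigr).
\]
Lemma~\ref{LMmoves}\,(1) holds with $Y$ in place of $X$. Since $U_k\in L^\perp$, the functions $G$ and
$\Phi$ have the same minimizers on each translate of $L$. We first move to a point of a cell $Y(c)$
with a controlled vector $c$. We then bring $c$ to $\veczero$ along integer directions.

\paragraph{Step 1:}
Let $S=\{x\mid\Phi(x)\le3\Omega\}$, which is a polytope in $[-R,R]^n$ containing $y$. Let $\bar y$ be its
centroid, taken in its affine hull. Put
\[
 \varepsilon=\frac{1}{6R\chi},\qquad y_\varepsilon=(1-\varepsilon)y+\varepsilon\bar y .
\]
Then $\Phi(y_\varepsilon)\le\Omega/2+3\varepsilon\Omega\le\Omega$ and
$\chi\|y_\varepsilon-y\|\le2R\chi\varepsilon\le1$. By Lemma~\ref{LMmoves}\,(2) and \eqref{chidef},
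$\Phi$ has a minimizer $x_0$ on $y_\varepsilon+L$ with
\begin{equation}\label{x0}
 \|x_0\|\le\|y\|+1,\qquad\Phi(x_0)\le\Omega .
\end{equation}
By Proposition~\ref{PRdual} we have $x_0\in Y(c)$ for some $c\in L^\perp$, which is fixed from now on.
Thus
\begin{equation}\label{Psidef}
 \Psi(x):=\Phi(x)-\Phi(x_0)-\ip{c}{x-x_0}\ge0\qquad(x\in\RR^n).
\end{equation}

Consider the affine function $\ell(x)=3\Omega-\ip{c}{x-x_0}$. It is nonnegative on $S$ by
\eqref{Psidef}. Since $y_\varepsilon-x_0\in L$, we have $\ell(y_\varepsilon)=3\Omega$, and hence
$\ell(\bar y)\le3\Omega/\varepsilon$. By the classical Minkowski--Radon property of the centroid,
$\bar y-(x-\bar y)/n\in S$ for every $x\in S$. Evaluating $\ell$ at this point gives
$\ell(x)\le(n+1)\ell(\bar y)$. Therefore
\begin{equation}\label{cbound}
 |\ip{c}{x-x_0}|\le\frac{3(n+1)\Omega}{\varepsilon}\le2^h\,\Omega\qquad(x\in S).
\end{equation}

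\paragraph{Step 2:}
We show that the minimizers stay under control in a tube around the segment from $c/2$ to $\veczero$.

\medskip\noindent
{\bf Claim.}
Let $0\le\theta\le1/2$ and $\xi\in L^\perp$ with $[\xi]\le1/4$. Every $x\in Y(\theta c+\xi)$ satisfies
\begin{equation}\label{tube}
 \Phi(x)\le3\Omega,\qquad\qquad\theta\,|\ip{c}{x-x_0}|\le2\Omega .
\end{equation}

Comparing $x$ with $x_0$ and using \eqref{control}, we get
\[
 \Phi(x)-\Phi(x_0)-\theta\ip{c}{x-x_0}\ \le\ \ip{\xi}{x-x_0}\ \le\
 \tfrac14\bigl(\Phi(x)+\Phi(x_0)\bigr).
\]
The left-hand side equals $(1-\theta)(\Phi(x)-\Phi(x_0))+\theta\Psi(x)$. Hence
\[
 \bigl(\tfrac34-\theta\bigr)\Phi(x)+\theta\Psi(x)\le\bigl(\tfrac54-\theta\bigr)\Omega .
\]
Both terms on the left are nonnegative, so $\Phi(x)\le3\Omega$ and $\theta\Psi(x)\le5\Omega/4$. It
follows that
\[
 \theta\ip{c}{x-x_0}=\theta\Phi(x)-\theta\Phi(x_0)-\theta\Psi(x)
\]
lies between $-7\Omega/4$ and $3\Omega/2$. This proves the Claim.

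\paragraph{Step 3:}
We now halve $c$ repeatedly, rounding at each stage. Put $\theta_i=2^{-i}$ for $0\le i\le h$, and
$\theta_{h+1}=0$. Let $c_0=c$ and $\xi_0=\veczero$. For $1\le i\le h+1$, Lemma~\ref{LMround} applied to
$2(\theta_i-1)c$ gives $\xi_i\in L^\perp$ such that
\[
 c_i=\theta_ic+\xi_i,\qquad[\xi_i]\le1/4,\qquad2(c_i-c)\in\ZZ^n .
\]
For $0\le i\le h$ the vector
\begin{equation}\label{bi}
 b_i=2(c_{i+1}-c_i)=-2(\theta_i-\theta_{i+1})\,c+2(\xi_{i+1}-\xi_i)
\end{equation}
is therefore integral. Starting from $x_0\in Y(c_0)$, Lemma~\ref{LMmoves}\,(1) gives points
$x_{i+1}\in Y(c_{i+1})$ with
\[
 \|x_{i+1}\|\le\|x_i\|+\Delta\,|\ip{b_i}{x_{i+1}-x_i}|\qquad(0\le i\le h).
\]
Each $x_i$ satisfies \eqref{tube} with $\theta=\theta_i$. For $i\ge1$ this is the Claim, and for $i=0$
it follows from \eqref{x0}.

We estimate the contributions of the two terms of \eqref{bi} to $|\ip{b_i}{x_{i+1}-x_i}|$. Since
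$[2(\xi_{i+1}-\xi_i)]\le1$, the second term contributes at most
$\Phi(x_i)+\Phi(x_{i+1})\le6\Omega$ by \eqref{control}. For $i<h$ we have
$2(\theta_i-\theta_{i+1})=\theta_i=2\theta_{i+1}$, so the first term contributes at most
\[
 2\theta_{i+1}|\ip{c}{x_{i+1}-x_0}|+\theta_i|\ip{c}{x_i-x_0}|\le6\Omega .
\]
For $i=h$ its coefficient is $2^{1-h}$ in absolute value, and $x_h,x_{h+1}\in S$. By \eqref{cbound} it
contributes at most $4\Omega$. Altogether,
\begin{equation}\label{afterhalving}
 x_{h+1}\in Y(\xi_{h+1}),\qquad\|x_{h+1}\|\le\|x_0\|+12(h+1)\,\Omega\Delta .
\end{equation}

\paragraph{Step 4:}
It remains to remove the rounding error $\xi_{h+1}$, which we do one coefficient at a time. Suppose that
$x\in Y(\xi)$, where $\xi=\sum_{i\le j}\beta_iv_i$, $j<k$, $\beta_j\ne0$, and $[\xi]\le1/4$. We claim that
there is an integer vector
\[
 b=-{\rm sgn}(\beta_j)\,v_j+\sum_{i<j}\eta_iv_i\qquad\mbox{with}\qquad
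 \bigl|\eta_i+\tfrac12\,{\rm sgn}(\beta_i)\bigr|\le\tfrac12\quad(i<j).
\]
It is obtained from $-{\rm sgn}(\beta_j)\,a_j$ by adding an integer vector of $L_j^\perp$ chosen by
Lemma~\ref{LMround}. We have $[b]\le1$ and $\eta_i\beta_i\le0$ for $i<j$. Consequently
$\xi'=\xi+|\beta_j|\,b$ is a combination of $v_0,\ldots,v_{j-1}$ and satisfies $[\xi']\le1/4$.

By Lemma~\ref{LMmoves}\,(1), \eqref{control}, and the Claim with $\theta=0$, there is $x'\in Y(\xi')$
with
\[
 \|x'\|\le\|x\|+\Delta\bigl(\Phi(x)+\Phi(x')\bigr)\le\|x\|+6\Omega\Delta .
\]
After at most $k\le n$ such moves from $x_{h+1}$ we reach a point $y'\in Y(\veczero)$. Together with
\eqref{x0} and \eqref{afterhalving}, this gives $\|y'\|\le\|y\|+E$.
\end{proof}

\subsection{Completion of the proof}

We construct points $y_s,y_{s-1},\ldots,y_0$ such that $y_k$ minimizes $G$ on $y_k+L_k$ and
\[
 \|y_k\|\le(s-k)E,\qquad\qquad\Phi_k(y_k)\le\Omega/2\quad\mbox{if $k\ge1$}.
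\]
The point $y_s=\veczero$ has these properties by Lemma~\ref{LMflag}\,(1) and \eqref{Phimono}. Given $y_k$
with $k\ge1$, let $y_{k-1}$ be the minimizer of $\Phi_k$ provided by Proposition~\ref{PRstep}. By
\eqref{Phiform} it minimizes $G$ on $y_{k-1}+L_{k-1}$. If $k\ge2$, then \eqref{Phimono} gives
\[
 \Phi_{k-1}(y_{k-1})\le\Phi_k(y_{k-1})\le\Phi_k(\veczero)\le\Omega/2 .
\]
This completes the induction. As $L_0=\RR^n$, the point $y_0$ minimizes $G$, and $\|y_0\|\le nE$.

Finally we check that $nE<R$. Put $Z=3nR\Delta$, so that $\chi=nZ^n$ and $\log_2Z\ge4$. We have
$18(n+1)R\chi\le4Z^{n+2}$, and hence
\[
 h+1\le4+(n+2)\log_2Z\le4n\log_2Z .
\]
By \eqref{Edef},
\[
 E\le1+4nW\Delta\,(48n\log_2Z+6n)\le200\,n^2W\Delta\log_2Z .
\]
Put $\kappa=2nW\Delta\ge2$. By \eqref{Rdef} we have $R\le2^{13}n^3W\Delta\kappa$. Since
$n^4W\Delta^2\le\kappa^4/16$, this gives $Z\le2^{12}\kappa^5$, and so $\log_2Z\le17\log_2\kappa$.
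Therefore
\[
 nE\le3400\,n^3W\Delta\log_2\kappa<R .
\]
Thus $y_0$ lies in the interior of the box and minimizes $F$. Theorem~\ref{THmain} is proved.

\end{document}
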